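\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\Large\bf A Short Proof of Well-posedness for Backward Stochastic
Partial Differential Equations with Lyapunov Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
{\bf Abstract.} We give a short proof of the theorem of Liu and Zhu on
backward SPDE with locally monotone coefficients of one-sided linear growth.
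The Galerkin equations are never solved. A time shift and martingale
representation produce approximate solutions in finitely many steps, and a
single weak limit then gives the solution. No existence theorem for nonlinear
BSDE, fixed point theorem or stochastic Gronwall inequality is used.

\vspace{3mm}
{\bf Keywords:} BSDE; SPDE; local monotonicity; Lyapunov condition; Tonelli
approximation
\end{minipage}
\end{center}

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) have been a basic
tool in stochastic control and finance since the work of Pardoux and Peng
\cite{PP90}. Backward stochastic partial differential equations (BSPDEs) are
their infinite dimensional counterparts. They appear, for example, as adjoint
equations in control under partial observation (see \cite{B83,HP91}).

The variational approach to such equations rests on the monotonicity method of
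Minty \cite{M62} and on its stochastic version (see \cite{KR79,LR15}). For
forward equations, Liu and R\"ockner \cite{LR10} relaxed monotonicity to local
monotonicity, and Liu \cite{L13} replaced coercivity by a Lyapunov condition.
Backward equations with monotone coefficients are treated in \cite{QT13,Z09}.
For the backward 2D Navier--Stokes equation, Qiu, Tang and You \cite{QTY12}
controlled the nonlinearity through an almost sure bound that comes from a
bounded terminal value. Building on these works, Liu and Zhu
\cite[Theorem 2.2]{LZ20} proved well-posedness for locally monotone BSPDEs
under a Lyapunov condition.

Their proof, the only one we know of, has four stages. It begins with the
existence theorem for monotone BSDEs of \cite{BDHPS03}, which has to be
extended to cylindrical noise. Next, the Galerkin drift is cut off in three
ways, and one checks that it is still monotone. The cut-offs are then removed
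by the stochastic Gronwall--Bellman inequality and a Cauchy sequence argument.
These three stages \cite[Lemmas 2.4--2.6]{LZ20} solve the Galerkin equations.
In the fourth, the dimension tends to infinity and Minty's argument identifies
the limit.

The aim of this paper is to prove the same theorem without solving the
Galerkin equations. The fourth stage tolerates small errors, and a BSDE with
\emph{any bounded measurable} driver can be solved up to an arbitrarily small
error by finitely many martingale representations (Lemma \ref{approx}). Since
the driver need not be continuous or monotone, we can make it bounded by
multiplying it by an indicator function. What remains is one energy estimate
and one passage to the limit. Apart from martingale representation and It\^o's
formula, only textbook facts are used.

The time shift in Lemma \ref{approx} is Tonelli's classical device for
ordinary differential equations. Bouchemella and Raynaud de Fitte \cite{BR14}
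used a scheme of this type to construct weak solutions of finite dimensional
BSDEs whose driver is affine in the martingale integrand; see \cite{BER05} for
earlier work on weak solutions. What we need in addition is the conditional
estimate on the integrands in \eqref{error}, which allows a nonlinear
dependence on them and preserves almost sure bounds. For forward monotone
SPDEs, explicit schemes with a time step tied to the Galerkin dimension were
studied by Gy\"ongy and Millet \cite{GM05}. The use of an almost sure bound
follows \cite{QTY12,LZ20}, and our last step and the uniqueness proof are
shortened forms of the monotonicity arguments in \cite{LR10,LZ20}.

Section 2 contains the theorem and its proof. Section 3 shows that the
approximations converge strongly and gives an example.

\section{Main Result}

Let $V$ and $H$ be separable Hilbert spaces, with $V$ continuously and densely
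embedded in $H$, and let $V\subset H\subset V^*$ be the associated Gelfand
triple. Let $W$ be a cylindrical Wiener process on a separable Hilbert space
$U$, with augmented natural filtration $(\F_t)$, and put
$E_t=E[\,\cdot\,|\F_t]$. We write $|\cdot|$ for the norms of $H$ and of the
Hilbert--Schmidt space $L_2(U,H)$, $\|\cdot\|$ for those of $V$ and
$L_2(U,V)$, and $\|\cdot\|_*$ for that of $V^*$. The pairing of $V^*$ with $V$
is $\la\cdot,\cdot\ra$, and the inner product of $V$ is
$\la\cdot,\cdot\ra_V$. A subscript $\F$ indicates predictable processes, and
$\LL(\mathbb B):=L^2_\F(\Omega\times[0,T];\mathbb B)$.

The equation under study is
\begin{equation}\label{eq}
dX_t=-A(t,X_t,Z_t)\,dt+Z_t\,dW_t,\quad t\in[0,T],\qquad X_T=\xi .
\end{equation}
Here $A:[0,T]\times V\times L_2(U,H)\times\Omega\to V^*$ is predictable for
each fixed value of its two middle arguments. We often omit $(t,\omega)$.

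Let $\varepsilon\in(0,\frac12)$, $K\ge0$ and
$0\le f\in L^\infty_\F(\Omega;L^1([0,T]))$, and let $\rho:V\to[0,\infty)$ be
bounded on bounded sets. The hypotheses, required for all $(t,\omega)$, are as
follows.

\begin{itemize}
\item[(H0)] $H$ has an orthonormal basis $\{e_i\}$ which is also an orthogonal
basis of $V$. We set $H_n=\mathrm{span}\{e_1,\dots,e_n\}$.
\item[(H1)] (Hemicontinuity) For $u,v,w\in V$ and $\phi\in L_2(U,H)$, the
function $\lambda\mapsto\la A(u+\lambda v,\phi),w\ra$ is continuous.
\item[(H2)] (Local monotonicity) For $u,v\in V$ and $\phi,\psi\in L_2(U,H)$,
\[
\la A(u,\phi)-A(v,\psi),u-v\ra\le\rho(v)\big(|u-v|^2+|u-v|\,|\phi-\psi|\big).
\]
\item[(H3)] (One-sided linear growth) For $v\in\bigcup_nH_n$ and
$\phi\in L_2(U,V)$, we have $A(v,\phi)\in V$ and
\[
\la A(v,\phi),v\ra_V\le f_t+\varepsilon\|\phi\|^2+K\|v\|^2 .
\]
\item[(H4)] (Growth) For $v\in V$ and $\phi\in L_2(U,V)$,
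\[
\|A(v,\phi)\|_*\le f_t^{1/2}+\rho(v)+K\|\phi\| .
\]
\end{itemize}

\begin{defn}\label{def}
A solution of \eqref{eq} is a pair
\[
X\in L^2_\F(\Omega;L^\infty([0,T];V))\cap L^2_\F(\Omega;C([0,T];H)),
\qquad Z\in\LL(L_2(U,H)),
\]
such that almost surely
\[
X_t=\xi+\int_t^TA(s,X_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
\quad\text{in }V^*,\qquad t\in[0,T].
\]
\end{defn}

\begin{thm}[Liu and Zhu \cite{LZ20}]\label{main}
Assume {\rm(H0)--(H4)} and let $\xi\in L^\infty_{\F_T}(\Omega;V)$. Then
\eqref{eq} has exactly one solution $(X,Z)$. The process $X$ belongs to
$L^\infty_\F(\Omega\times[0,T];V)$, and almost surely
\begin{equation}\label{est}
\sup_{t\in[0,T]}\|X_t\|^2+\frac12E\int_0^T\|Z_s\|^2ds
\le C\big(\|f\|_{L^\infty(\Omega;L^1([0,T]))}
+\|\xi\|^2_{L^\infty(\Omega;V)}\big),
\end{equation}
where $C$ depends only on $\varepsilon$, $K$ and $T$.
\end{thm}

\begin{rem}\label{conv}
These are the hypotheses of \cite{LZ20}, with two conventions made explicit.
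First, the span of the $e_i$ is dense in $V$. This is used there to make the
Galerkin projections orthogonal in $V$. Second, (H1) and (H2) hold on the
whole domain of $A$, and not only for $\phi,\psi\in L_2(U,V)$. This is used
there in Remark 2.3(2) and in the uniqueness proof. The theorem is false
without either convention; see Remark \ref{nec}.
\end{rem}

We prepare the proof by recalling two standard results.

\medskip\noindent
{\bf Martingale representation} (see \cite{HP91}). Let $0\le a\le b\le T$,
$\eta\in L^2_{\F_b}(\Omega;H_n)$ and $G\in\LL(H_n)$. Then
$X_t=E_t[\eta+\int_t^bG_sds]$ has a continuous version, and there is
$Z\in\LL(L_2(U,H_n))$ such that
\begin{equation}\label{lin}
X_t=\eta+\int_t^bG_s\,ds-\int_t^bZ_s\,dW_s,\qquad t\in[a,b].
\end{equation}

\noindent
{\bf It\^o's formula} (\cite[Chapter I]{KR79}; cf.\
\cite[Theorem 4.2.5]{LR15}). Let $X,Y,Z$ be predictable, with values in $V$,
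$V^*$, $L_2(U,H)$ respectively, and almost surely square integrable on
$[0,T]$. Suppose that $dX=-Y\,dt+Z\,dW$ in $V^*$. Then $X$ is almost surely
continuous in $H$. If moreover $E\sup_t|X_t|^2+E\int_0^T|Z_s|^2ds<\infty$,
then for $\beta\ge0$ and $t\in[0,T]$,
\begin{equation}\label{ito}
e^{\beta t}|X_t|^2+E_t\!\int_t^T\! e^{\beta s}\big(\beta|X_s|^2+|Z_s|^2\big)ds
=E_t\Big[e^{\beta T}|X_T|^2+2\!\int_t^T\! e^{\beta s}\la Y_s,X_s\ra ds\Big].
\end{equation}
(The moment condition makes the stochastic integral a martingale.) For
$H_n$-valued processes, the finite dimensional It\^o formula gives \eqref{ito}
with $\|\cdot\|$ and $\la\cdot,\cdot\ra_V$ in place of $|\cdot|$ and
$\la\cdot,\cdot\ra$.

\medskip
The first lemma is routine.

\begin{lem}\label{meas}
The map $A$ is jointly measurable for the predictable $\sigma$-algebra in
$(t,\omega)$ and the Borel $\sigma$-algebra in $(v,\phi)$. If $c$ is the norm
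of the embedding $V\subset H$, then
\begin{equation}\label{growth}
\|A(v,\phi)\|_*\le f_t^{1/2}+\rho(v)(1+c|\phi|),
\qquad v\in V,\ \phi\in L_2(U,H).
\end{equation}
\end{lem}

\begin{proof}
Take $u=v+\lambda w$ in (H2), divide by $\lambda$ and let
$\lambda\downarrow0$. By (H1),
\begin{equation}\label{lip}
\|A(v,\phi)-A(v,\psi)\|_*\le c\rho(v)|\phi-\psi| .
\end{equation}
With $\psi=0$ and (H4), this gives \eqref{growth}. Now let $v_k\to v$ in $V$,
and let $a$ be a weak cluster point of the bounded sequence $A(v_k,\phi)$.
Applying (H2) to $v_k$ and $v-\lambda w$ and passing to the limit, we get
$\la a-A(v-\lambda w,\phi),w\ra\le\lambda\rho(v-\lambda w)|w|^2$ for
$\lambda>0$ and $w\in V$. Letting $\lambda\downarrow0$ gives $a=A(v,\phi)$.
Together with \eqref{lip}, this shows that $\la A(v,\phi),w\ra$ is continuous
in $(v,\phi)$. It is also predictable in $(t,\omega)$, and all the spaces are
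separable, so $A$ is jointly measurable.
\end{proof}

The second lemma takes the place of the existence theory for finite
dimensional BSDEs.

\begin{lem}\label{approx}
Let $g:[0,T]\times H_n\times L_2(U,H_n)\times\Omega\to H_n$ be jointly
measurable in the above sense, with $\|g\|\le M$. Let
$\eta\in L^2_{\F_T}(\Omega;H_n)$ and $h>0$. Then there are pairs $(x,z)$ and
$(X,Z)$ in $\LL(H_n)\times\LL(L_2(U,H_n))$ such that
\begin{equation}\label{app}
X_t=\eta+\int_t^Tg(s,x_s,z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T],
\end{equation}
and, for every $t$, almost surely,
\begin{equation}\label{error}
\|X_t-x_t\|\le Mh,\qquad E_t\int_t^T\|Z_s-z_s\|^2ds\le4TM^2h .
\end{equation}
\end{lem}

\begin{proof}
Write $G_s=g(s,x_s,z_s)$ for $s\le T$ and $G_s=0$ for $s>T$. We define $(x,z)$
by
\[
x_t=\eta+\int_t^TE_sG_{s+h}\,ds-\int_t^Tz_s\,dW_s ,
\]
taking the predictable version of $s\mapsto E_sG_{s+h}$. This is a finite
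recursion. On $(T-h,T]$ the drift is zero, so \eqref{lin} gives $(x,z)$, and
hence $G$, on that interval. The drift is then known on $(T-2h,T-h]$, where we
apply \eqref{lin} with terminal value $x_{T-h}$. We continue until time $0$ is
reached.

Now that $G$ is known, \eqref{lin} gives $(X,Z)$ satisfying \eqref{app}. By
the tower property,
\[
X_t-x_t=E_t\int_t^T(G_s-G_{s+h})\,ds=E_t\int_t^{t+h}G_s\,ds ,
\]
which proves the first bound. It\^o's formula for $\|X-x\|^2$ gives the
second:
\[
E_t\int_t^T\|Z_s-z_s\|^2ds
\le2E_t\int_t^T\la G_s-E_sG_{s+h},X_s-x_s\ra_V\,ds\le4TM^2h .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf[Existence]} \emph{Step 1: approximation.}
For $y\in V^*$ let $P_ny=\sum_{i\le n}\la y,e_i\ra e_i$. Then
$\la P_ny,v\ra=\la y,P_nv\ra$ for $v\in V$. By (H0), the restriction of $P_n$
to $V$ is the $V$-orthogonal projection onto $H_n$, and $P_nv\to v$ in $V$.

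Apply Lemma \ref{approx} with
\[
\eta=P_n\xi,\qquad g=\one_{\{\|A\|_*\le n\}}P_nA,\qquad
M=M_n:=n\|P_n\|_{L(V^*,V)},
\]
and with $h$ so small that $M_n^2h(1+h+4T)\le1/n$. Call the resulting pairs
$(x^n,z^n)$ and $(X^n,Z^n)$, and put
\[
S_n=\{(t,\omega):\|A(t,x^n_t,z^n_t)\|_*\le n\},\qquad
Y^n=\one_{S_n}A(x^n,z^n).
\]
Then
\begin{gather}
X^n_t=P_n\xi+\int_t^TP_nY^n_s\,ds-\int_t^TZ^n_s\,dW_s,\label{eqn}\\
M_n\|X^n_t-x^n_t\|+\|X^n_t-x^n_t\|^2+E_t\int_t^T\|Z^n_s-z^n_s\|^2ds
\le\frac1n .\label{close}
\end{gather}

\emph{Step 2: a priori estimate.}
Below, $C$ depends only on $\varepsilon,K,T$. Let
$\theta=\varepsilon+\frac12$, so that $2\varepsilon<\theta<1$. Since
$\la P_nY^n,x^n\ra_V=\one_{S_n}\la A(x^n,z^n),x^n\ra_V$, we obtain from (H3),
Young's inequality and \eqref{close} that
\begin{align*}
2\la P_nY^n,X^n\ra_V
&\le2f+2\varepsilon\|z^n\|^2+2K\|x^n\|^2+2M_n\|X^n-x^n\|\\
&\le2f+\theta\|Z^n\|^2+4K\|X^n\|^2+C\|Z^n-z^n\|^2+C/n .
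\end{align*}
Insert this in \eqref{ito} for the $V$-norm, with $\beta=4K$, and use
\eqref{close} again. For every $t$, almost surely,
\begin{equation}\label{apriori}
\|X^n_t\|^2+(1-\theta)E_t\int_t^T\|Z^n_s\|^2ds\le R^2+\frac Cn,
\end{equation}
where
$R^2:=e^{4KT}\big(\|\xi\|^2_{L^\infty(\Omega;V)}
+2\|f\|_{L^\infty(\Omega;L^1([0,T]))}\big)$.

\medskip
\emph{Step 3: weak limit.}
By \eqref{close} and \eqref{apriori}, the sequence $x^n$ is bounded in
$L^\infty_\F(\Omega\times[0,T];V)$ and $z^n$ is bounded in $\LL(L_2(U,V))$. By
(H4), $A(x^n,z^n)$ is bounded in $\LL(V^*)$, so
$(dt\otimes P)(S_n^c)\to0$ by Chebyshev's inequality. Along a subsequence we
have the weak limits
\[
X^n\rightharpoonup X\ \text{ in }\LL(V),\qquad
Z^n\rightharpoonup Z\ \text{ in }\LL(L_2(U,V)),\qquad
Y^n\rightharpoonup Y\ \text{ in }\LL(V^*).
\]
Also $P_nY^n\rightharpoonup Y$, because $P_nv\to v$ strongly for each
$v\in\LL(V)$. Closed convex sets are weakly closed, so \eqref{apriori} yields
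$\|X\|\le R$ a.e.\ and $(1-\theta)E\int_0^T\|Z_s\|^2ds\le R^2$.

Both integrals in \eqref{eqn} are bounded linear maps of their integrands into
$L^2(\Omega\times[0,T];V^*)$, and hence are weakly continuous. Therefore
\begin{equation}\label{limit}
X_t=\xi+\int_t^TY_s\,ds-\int_t^TZ_s\,dW_s\qquad dt\otimes P\text{-a.e.}
\end{equation}
We take the right side as our version of $X$. It is continuous in $V^*$ and
$\F_t$-measurable for a.e.\ $t$, hence adapted. Closed balls of $V$ are closed
in $V^*$, so almost surely $\|X_t\|\le R$ for all $t$. Thus \eqref{est} holds,
and $X$ is continuous in $H$ by It\^o's formula. It remains to show that
$Y=A(X,Z)$.

\medskip
\emph{Step 4: identification of the drift.}
Let $L=\sup_{\|v\|\le R+1}\rho(v)$ and $\beta=2L+2L^2$. By (H2),
\begin{equation}\label{mono}
2\la A(u,\phi)-A(v,\psi),u-v\ra\le\beta|u-v|^2+\tfrac12|\phi-\psi|^2
\qquad\text{if }\|v\|\le R+1 .
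\end{equation}
Write $\E[F]=E\int_0^Te^{\beta s}F_s\,ds$, $u^n=x^n-X$ and $\zeta^n=z^n-Z$.
By \eqref{close}, $u^n\rightharpoonup0$ in $\LL(V)$. Formula \eqref{ito} for
$X^n-X$ gives
\begin{multline*}
\E\big[\beta|X^n-X|^2+|Z^n-Z|^2\big]\\
\le e^{\beta T}E|P_n\xi-\xi|^2+2\E\la Y^n,X^n-P_nX\ra-2\E\la Y,X^n-X\ra .
\end{multline*}
The first and third terms on the right tend to $0$. The differences $X^n-x^n$
and $P_nX-X$ tend to $0$ strongly in $\LL(V)$, and so does $Z^n-z^n$ in
$\LL(L_2(U,V))$. Hence
\begin{equation}\label{lower}
\E\big[\beta|u^n|^2+|\zeta^n|^2\big]\le2\E\la Y^n,u^n\ra+o(1).
\end{equation}

Let $w$ be a predictable $V$-valued process with $\|w\|\le1$. Using
\eqref{mono} on $S_n$, and noting that the left side below vanishes off $S_n$,
we have
\[
2\la Y^n-\one_{S_n}A(X-w,Z),\,u^n+w\ra\le\beta|u^n+w|^2+\tfrac12|\zeta^n|^2 .
\]
Apply $\E$ and expand both sides. Since $u^n\rightharpoonup0$,
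$Y^n\rightharpoonup Y$, and $\one_{S_n}A(X-w,Z)\to A(X-w,Z)$ strongly in
$\LL(V^*)$, the result is
\begin{equation}\label{upper}
2\E\la Y^n,u^n\ra+2\E\la Y-A(X-w,Z),w\ra
\le\E\big[\beta|u^n|^2+\tfrac12|\zeta^n|^2+\beta|w|^2\big]+o(1).
\end{equation}
Adding \eqref{lower} and \eqref{upper} and letting $n\to\infty$, we get
\[
2\E\la Y-A(X-w,Z),w\ra\le\beta\,\E\big[|w|^2\big].
\]
Replace $w$ by $\lambda w$, divide by $\lambda$ and let $\lambda\downarrow0$.
By (H1), (H4) and dominated convergence, $\E\la Y-A(X,Z),w\ra\le0$. As $w$ is
arbitrary, $Y=A(X,Z)$ a.e., and $(X,Z)$ is a solution by \eqref{limit}.

\medskip\noindent
{\bf[Uniqueness]} Let $(X',Z')$ be any solution in the sense of
Definition \ref{def}. By \eqref{growth}, $A(X',Z')\in L^2([0,T];V^*)$ almost
surely, so \eqref{ito} applies to $X'-X$. Since $\|X\|\le R$, we may use
\eqref{mono} with $u=X'$ and $v=X$. This gives
\[
e^{\beta t}|X'_t-X_t|^2+\frac12E_t\int_t^Te^{\beta s}|Z'_s-Z_s|^2ds\le0,
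\qquad t\in[0,T],
\]
so $(X',Z')=(X,Z)$.
\end{proof}

\begin{rem}\label{nec}
We check that both conventions of Remark \ref{conv} are necessary.

(1) Let $H=L^2(0,1)$, $V=W^{1,2}(0,1)$ and $e_i(x)=\sqrt2\sin(i\pi x)$. The
$e_i$ are an orthonormal basis of $H$ and are orthogonal in $V$, but their
span is not dense in $V$. The operator $A(v)=-v(0)\delta_0$ vanishes on each
$H_n$ and satisfies (H1)--(H4). Suppose there were a solution with
$\xi\equiv1$. Since $\delta_0\notin H$, we would have $\int_t^TX_s(0)\,ds=0$
for all $t$. Then $X_t=E_t\xi\equiv1$, a contradiction.

(2) Let $H=L^2$ and $V=W^{1,2}$ on the circle, and let $U=\mathbb R$. The
operator $A(v,\phi)=-\frac12v''\one_{\{\phi\notin V\}}$ satisfies (H1)--(H4)
for $\phi,\psi\in L_2(U,V)=V$. Take $u\in W^{1,2}\setminus W^{2,2}$ and
$\xi=u(\cdot+W_T)$. Then $X_t=E_t\xi$ gives a solution with $Z_t\in V$, and
$X_t=u(\cdot+W_t)$ gives another, with $Z_t=u'(\cdot+W_t)\notin V$.
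\end{rem}

\section{Applications}

\subsection{Strong convergence of the approximations}

The same estimates show that the explicit processes of Step 1 converge in
norm, although the embedding $V\subset H$ need not be compact.

\begin{cor}
Under the assumptions of Theorem \ref{main}, the whole sequence $(x^n,z^n)$
converges to $(X,Z)$ in $\LL(H)\times\LL(L_2(U,H))$.
\end{cor}

\begin{proof}
Repeat Step 4 with $w=0$ and with the weight $e^{(\beta+1)s}$ in $\E$. Then
\eqref{lower} holds with $\beta+1$ in place of $\beta$, while \eqref{upper}
keeps its form. Their sum gives $\E[|u^n|^2+\frac12|\zeta^n|^2]\to0$ along the
subsequence of Step 3. Such a subsequence can be extracted from any given one,
and the limit is always the unique solution.
\end{proof}

\subsection{Backward stochastic curve shortening flow}

Several quasilinear and semilinear models are discussed in
\cite[Section 3]{LZ20}. We illustrate the hypotheses with a case of the first
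one. Let $H=L^2(0,1)$ and $V=W^{1,2}_0(0,1)$, with $\|v\|=|v'|$.

\begin{exa}
Let $b$ be a predictable $U$-valued process with $\|b\|_U\le B$ for a constant
$B$, and let $\xi\in L^\infty_{\F_T}(\Omega;V)$. Then the equation
\[
dX_t=-\big[\partial_x(\arctan\partial_xX_t)+Z_tb_t\big]dt+Z_t\,dW_t,
\qquad X_T=\xi,
\]
has a unique solution, and \eqref{est} holds with $f=0$.
\end{exa}

\begin{proof}
The sine basis satisfies (H0), and (H1) follows by dominated convergence.
Since $\arctan$ is increasing and $|\arctan r|\le|r|$, conditions (H2) and
(H4) hold with $\rho(v)=B+\|v\|$ and $K=B+B^2$. For $v\in H_n$, the function
$(\arctan v')'=v''/(1+(v')^2)$ is smooth and vanishes at $0$ and $1$, so it
lies in $V$. Integration by parts gives
\[
\la(\arctan v')'+\phi b,v\ra_V
\le-\int_0^1\frac{(v'')^2}{1+(v')^2}\,dx+B\|\phi\|\,\|v\|
\le\frac14\|\phi\|^2+B^2\|v\|^2 .
\]
This is (H3), so Theorem \ref{main} applies.
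\end{proof}

\end{document}
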